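# Square roots of a martingale and the Junge–Parcet theorem on independent sums in $L_p(\ell_1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junge and Parcet showed that the $L_p(\ell_1)$ norm of independent matrices with operator space coefficients is completely equivalent to the maximum of four asymmetric norms. Their proof rests on the noncommutative Burkholder inequality. We give a short direct proof, with constant $9p$, that uses no Burkholder, Rosenthal or Khintchine inequality. The four norms come from multiplying out two binomials, and the one estimate needed follows from Clarkson's inequality. We also obtain a short proof of their embedding theorem for Schatten classes.

## 1. The results

### Notation

Fix integers $l,n\ge1$ and an operator space $E$. Write $\tau_N$ for the normalized trace on $M_N$. Let $\pi_k:M_l\to M_l^{\otimes n}$ be the inclusion of the $k$-th factor. Let $Q_k:M_l^{\otimes n}\to M_l$ apply $\tau_l$ to every factor except the $k$-th. Maps act as the identity on any further tensor factors. On $n$-tuples put
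$$\Lambda x=(\pi_kx_k)_k,\qquad Qz=(Q_kz_k)_k,\qquad\text{so that}\quad Q\Lambda=\mathrm{id}.$$

Let $C_u^N=[C^N,R^N]_{1/u}$ and $R_u^N=[R^N,C^N]_{1/u}$ be the interpolated column and row spaces. Pisier's vector-valued Schatten class is $S_p^N(E)=C_p^N\otimes_hE\otimes_hR_p^N$. Multiplying its norms by $N^{-1/p}$ gives $L_p(\tau_N;E)$. We abbreviate $L_p(\tau_{l^n};\ell_q^n(E))$ to $L_p(\ell_q^n(E))$.

Let $X_{uv}(E)$ be the space of tuples $(x_1,\dots,x_n)$ in $M_l\otimes E$, viewed as block-diagonal matrices in $C_u^{nl}\otimes_hE\otimes_hR_v^{nl}$, with all norms multiplied by $l^{-1/(2u)-1/(2v)}$. This is the space $\ell^n_{(2u,2v)}(L_{(2u,2v)}(\tau_l;E))$ of [JP].

**Throughout, $1\le p<\infty$ and $r=p'$ is the conjugate exponent.** Put
$$J_p(E)=\bigcap_{u,v\in\{1,p\}}X_{uv}(E),\qquad K_r(E)=\sum_{u,v\in\{r,\infty\}}X_{uv}(E).$$
As usual, the intersection is a subspace of the $\ell_\infty$-direct sum, and the sum is a quotient of the $\ell_1$-direct sum. In [JP] these spaces are called $J^n_{p,1}(M_l;E)$ and $K^n_{p',\infty}(M_l;E)$.

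### Statements

The first theorem is the main theorem of [JP] (Theorem 3.6 and Remark 3.7 there), with $9p$ in place of an unspecified $cp$.

**Theorem A.** *For all $l$, $n$ and $E$:*

(a) $\ \|\Lambda:J_p(E)\to L_p(\ell_1^n(E))\|_{cb}\le9p\ $ *and* $\ \|Q:L_p(\ell_1^n(E))\to J_p(E)\|_{cb}\le1$.

(b) $\ \|\Lambda:K_r(E)\to L_r(\ell_\infty^n(E))\|_{cb}\le1\ $ *and* $\ \|Q:L_r(\ell_\infty^n(E))\to K_r(E)\|_{cb}\le9p$.

*In both cases $\Lambda$ is a complete isomorphism onto the range of the projection $\Lambda Q$, and $\|\Lambda Q\|_{cb}\le 9p$.*

The second is their embedding theorem (Theorem 2, Theorem 4.2 and Remark 4.3 of [JP]). Define
$$\Phi_qx=\Big(\frac ln\Big)^{1/q}(\pi_kx)_k,\qquad \Psi_qz=\Big(\frac nl\Big)^{1/q}\,\frac1n\sum_{k=1}^nQ_kz_k,\qquad\text{so that}\quad\Psi_q\Phi_q=\mathrm{id}.$$

**Theorem B.** *Let $n\ge l^2$ and $\gamma=\big(1+2\sqrt p\,(l^2/n)^{1/(2r)}\big)^2$, so that $\gamma\le9p$.*

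(a) *If $1\le q\le p$, then between $S_q^l(E)$ and $L_p(\ell_q^n(E))$ we have $\|\Phi_q\|_{cb}\le\gamma$ and $\|\Psi_q\|_{cb}\le1$.*

(b) *If $r\le q\le\infty$, then between $S_q^l(E)$ and $L_r(\ell_q^n(E))$ we have $\|\Phi_q\|_{cb}\le1$ and $\|\Psi_q\|_{cb}\le\gamma$.*

### Previous work

The proof of Theorem A in [JP] has four parts:

1. A Rosenthal inequality for positive matrices (Lemma 2.3). For $p>2$ it uses the noncommutative Burkholder inequality and Lemma 5.2 of Junge and Xu [JX1]. For $p\le2$ it uses Rademacher type.
2. A factorization criterion for $L_p(\ell_1^n(E))$ (Lemmas 2.1 and 2.2).
3. An identification of $J_p(E)$ inside a Haagerup tensor product of two intersections, which gives one factorization adapted to all four norms (Lemma 3.1).
4. Interpolation arguments for the reverse estimate (Lemma 3.4 and Proposition 3.5).

Later work gives other ways to do part 1. Junge and Xu [JX2] prove Rosenthal's inequality from the noncommutative Khintchine inequality by an iteration from $p$ to $2p$, and Junge and Zeng [JZ] refine that argument. Jiao, Osękowski, Wu and Zuo [JOWZ] obtain the optimal order $p/\log p$ in Burkholder's inequality, using the triple Golden–Thompson inequality and Cuculescu projections. Inserted into [JP], their result improves $cp$ to $cp/\log p$ for large $p$. We do not recover this later improvement.

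Junge and Parcet [JP2, JP3] treat general mixed norms of identically distributed variables by much longer arguments based on free probability. Junge and Palazuelos [JPa] use quantum teleportation to give a short construction of a completely isometric, complemented embedding of $S_q^l(E)$ in $S_p^l(\ell_q^{l^2}(E))$. That is the better result if any embedding will do. It uses a different map, and gives neither Theorem A nor the estimates for $\Phi_q$.

### What is new

The contribution is the proof, which needs none of parts 1–4. We work on the $\ell_\infty$ side, where each norm is given directly by a factorization, and write down the required four-term decomposition explicitly in formula (3). One elementary matrix inequality, Lemma 3, controls the decomposition for every $p>1$ at once. Rosenthal's inequality becomes a consequence of the argument. The proof also gives explicit constants, and shows that for $p>1$ the distortion of $\Phi_q$ tends to $1$ as $n/l^2\to\infty$.

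Two ideas have precedents. Splitting a weight into its previous value and its increment is used in the Davis decomposition of Randrianantoanina, Wu and Xu [RWX]. Their weights increase and ours do not, so Lemma 3 takes the place of monotonicity. Lemma 3 itself is an $L_r$ analogue of the classical bound for Hellinger distance by relative entropy.

## 2. The norms

We use the following basic properties of the spaces in the statement; see [P1, Chapters 1–2] and [P2, Chapter 5]. Here $F$ is any operator space.

- **(F1)** The Haagerup tensor product is associative and injective. Moreover $C_u^a\otimes_hC_u^b=C_u^{ab}$, $\ R_u^a\otimes_hR_u^b=R_u^{ab}$ and $C_\infty^a\otimes_hF\otimes_hR_\infty^b=M_{a,b}(F)$.
- **(F2)** The norm of $x$ in $C_r^a\otimes_hF\otimes_hR_r^b$ is the infimum of $\|\alpha\|_{2r}\|\beta\|_{2r}$ over all factorizations $x=\alpha y\beta$ with $\alpha\in M_a$, $\beta\in M_b$ and $\|y\|_{M_{a,b}(F)}\le1$. This is [P1, Theorem 1.5]; if $a\ne b$, pad with zeros.
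- **(F3)** For a linear map $T$ between operator spaces, $\|T\|_{cb}=\sup_m\|\mathrm{id}_{S_r^m}\otimes T\|$ [P1, Lemma 1.7].
- **(F4)** Under the entrywise pairing, $(C_u^N\otimes_hF\otimes_hR_v^N)^*=C_{u'}^N\otimes_hF^*\otimes_hR_{v'}^N$. Projection onto the block diagonal is completely contractive on these spaces, being an average of conjugations by diagonal sign matrices.

We also use the Löwner–Heinz inequality: $0\le A\le B$ implies $A^{1/r}\le B^{1/r}$.

For $x\in M_N\otimes E$ and positive $A,B\in M_N$, write
$$x\prec(A,B)\quad\text{if}\quad x=A^{1/2}yB^{1/2}\ \text{ for some $y$ with }\|y\|_{M_N(E)}\le1.$$
For tuples the relation is understood coordinatewise. Note that $x\prec(sA,tB)$ if and only if $x/\sqrt{st}\prec(A,B)$.

**Lemma 1.**

(i) *Let $x=\alpha y\beta$, where $\|y\|\le1$ and $\alpha,\beta$ are scalar matrices, possibly rectangular. If $\alpha\alpha^*\le A$ and $\beta^*\beta\le B$, then $x\prec(A,B)$. In particular, the relation persists when $A$ and $B$ increase.*

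(ii) *If $T$ is a completely positive map between matrix algebras and $x\prec(A,B)$, then $Tx\prec(TA,TB)$.*

*Proof.* (i) There are contractions $v,w$ with $\alpha=A^{1/2}v$ and $\beta=wB^{1/2}$, and $\|vyw\|\le1$.

(ii) Write $T=\sum_iv_i(\cdot)v_i^*$ and $x=A^{1/2}yB^{1/2}$. Then $Tx=\alpha\operatorname{diag}(y,\dots,y)\beta$, where $\alpha$ is the row $(v_iA^{1/2})_i$ and $\beta$ is the column $(B^{1/2}v_i^*)_i$. Since $\alpha\alpha^*=TA$ and $\beta^*\beta=TB$, part (i) applies. ∎

Now let $1<r<\infty$ and fix a matrix level $m$. Norms of scalar matrices are computed with the usual trace on $M_m$ and $M_n$, and the normalized trace on each copy of $M_l$. Define two sets of $n$-tuples of positive elements of $M_m\otimes M_l$:
$$\mathcal P_\infty=\big\{(G\otimes1,\dots,G\otimes1):G\in M_m^+,\ \|G\|_r\le1\big\},\qquad \mathcal P_r=\Big\{(A_k)_k:\sum_k\|A_k\|_r^r\le1\Big\}.$$

**Lemma 2.**

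(i) *The norm of $z$ in $S_r^m(L_r(\ell_\infty^n(E)))$ is the infimum of $\|g\|_r^{1/2}\|h\|_r^{1/2}$ over positive $g,h\in M_m\otimes M_l^{\otimes n}$ such that $z_k\prec(g,h)$ for all $k$.*

(ii) *For $u,v\in\{r,\infty\}$, the norm of $x$ in $S_r^m(X_{uv}(E))$ is the infimum of those $t>0$ for which $x/t\prec(A,B)$ with $A\in\mathcal P_u$ and $B\in\mathcal P_v$.*

*Proof.* Part (i) is (F1) and (F2) with $F=\ell_\infty^n(E)$.

For (ii), we must compute the normalized norm of $\operatorname{diag}(x_k)$ in
$$C_r^m\otimes_hC_u^{nl}\otimes_hE\otimes_hR_v^{nl}\otimes_hR_r^m.$$
If $u=r$, merge the first two factors. If $u=\infty$, regard the second factor as part of the coefficient space $F$. Do the same on the right. By (F2), the norm is the infimum of those $t$ for which
$$\operatorname{diag}(x_k)=t\,\alpha y\beta,\qquad\|y\|_{M_{mnl}(E)}\le1.$$
Here $\|\alpha\|_{2r}\le1$ if $u=r$, while $\alpha=\alpha_0\otimes1$ with $\alpha_0\in M_m$ and $\|\alpha_0\|_{2r}\le1$ if $u=\infty$. The same conditions apply to $\beta$ according to $v$.

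Given such a factorization, let $A_k$ and $B_k$ be the diagonal blocks of $\alpha\alpha^*$ and $\beta^*\beta$. Then $A\in\mathcal P_u$ and $B\in\mathcal P_v$, since passing to the block diagonal contracts the $r$-norm. Lemma 1 gives $x/t\prec(A,B)$. Conversely, such a relation is a factorization of the above form with block-diagonal $\alpha,y,\beta$. ∎

## 3. The square root lemma

Clarkson's inequality for matrices [Mc] states that, for $2\le s<\infty$,
$$\Big\|\frac{a+b}2\Big\|_s^s+\Big\|\frac{a-b}2\Big\|_s^s\le\frac{\|a\|_s^s+\|b\|_s^s}2.\tag{1}$$
It follows by Riesz–Thorin interpolation between the parallelogram law at $s=2$ and the triangle inequality at $s=\infty$.

**Lemma 3.** *Let $1<r<\infty$. Let $\tau$ be a trace on a matrix algebra, $\mathcal E$ a trace-preserving conditional expectation, and $g$ a positive invertible matrix. Then*
$$\big\|g^{1/2}-(\mathcal Eg)^{1/2}\big\|_{2r}^{2r}\le4^rp\,\big(\|g\|_r^r-\|\mathcal Eg\|_r^r\big).$$

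*Proof.* Put $a=g^{1/2}$ and $b=(\mathcal Eg)^{1/2}$, with spectral decompositions $a=\sum\lambda_ie_i$ and $b=\sum\mu_jf_j$. The function
$$\varphi(t)=\tau(a^tb^{2r-t})=\sum_{i,j}\lambda_i^t\mu_j^{2r-t}\,\tau(e_if_j)$$
is convex, because $\tau(e_if_j)\ge0$. Since $b$ lies in the range of $\mathcal E$ and $\mathcal E(a^2)=b^2$, we have $\varphi(2)=\tau(b^{2r})$. Hence
$$\Delta:=\|g\|_r^r-\|\mathcal Eg\|_r^r=\varphi(2r)-\varphi(2).$$
Comparing the slopes of $\varphi$ on $[1,2]$ and $[2,2r]$ gives $\varphi(2)-\varphi(1)\le\Delta/(2r-2)$.

Let $c=(a+b)/2$. By the inequalities of Hölder and Young, and because $p=r/(r-1)$,
$$\tau(c^{2r})\ge2r\,\tau(cb^{2r-1})-(2r-1)\tau(b^{2r})=\varphi(2)-r\big(\varphi(2)-\varphi(1)\big)\ge\varphi(2)-\frac p2\Delta.$$
Now (1) with $s=2r$ gives
$$4^{-r}\|a-b\|_{2r}^{2r}\le\frac{\varphi(2r)+\varphi(2)}2-\tau(c^{2r})\le\frac{1+p}2\,\Delta\le p\Delta.\qquad∎$$

## 4. Proof of Theorem A

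If $r=\infty$, then $K_r(E)=\ell_\infty^n(M_l(E))$, and (b) holds because $\pi_k$ and $Q_k$ are unital and completely positive. In Steps 1 and 2 we therefore assume $1<r<\infty$. By (F3) we may work at a fixed level $S_r^m$.

**Step 1: the bound for $\Lambda$ in (b).** By the universal property of the $\ell_1$-direct sum, it suffices to show that $\Lambda$ is completely contractive on each $X_{uv}(E)$.

Let $x\prec(A,B)$ with $A\in\mathcal P_u$ and $B\in\mathcal P_v$. The matrices $\pi_kA_k$ have a common upper bound $g$ with $\|g\|_r\le1$. Indeed, if $u=\infty$ they are all equal. If $u=r$, take $g=\big(\sum_j(\pi_jA_j)^r\big)^{1/r}$ and use Löwner–Heinz. Choose $h$ in the same way for $B$. By Lemma 1, $\pi_kx_k\prec(g,h)$ for every $k$. Lemma 2 now gives the bound.

**Step 2: the bound for $Q$ in (b).** Let $z$ have norm less than $1$ in $S_r^m(L_r(\ell_\infty^n(E)))$. By Lemma 2 there are $g,h$ with $\|g\|_r,\|h\|_r<1$ such that $z_k\prec(g,h)$ for all $k$. After adding a small multiple of the identity, we may assume that $g$ and $h$ are invertible.

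For $0\le k\le n$, let $\mathcal E_k$ be the conditional expectation on $M_m\otimes M_l^{\otimes n}$ that averages out the last $n-k$ factors. Put
$$a_k=(\mathcal E_kg)^{1/2},\quad b_k=(\mathcal E_kh)^{1/2},\qquad d_k=a_k-a_{k-1},\quad e_k=b_k-b_{k-1}.$$
Apply Lemma 3 to $\mathcal E_kg$ and $\mathcal E_{k-1}$, and likewise for $h$. The right-hand sides telescope, so
$$\sum_{k=1}^n\|d_k\|_{2r}^{2r}\le4^rp,\qquad\sum_{k=1}^n\|e_k\|_{2r}^{2r}\le4^rp.\tag{2}$$

By Lemma 1(ii), there are contractions $y_k$ such that
$$\mathcal E_kz_k=a_ky_kb_k=(a_{k-1}+d_k)\,y_k\,(b_{k-1}+e_k).$$
Multiply out and apply $Q_k$. Since $Q_k\mathcal E_k=Q_k$, we get
$$Q_kz_k=Q_k(a_{k-1}y_kb_{k-1})+Q_k(a_{k-1}y_ke_k)+Q_k(d_ky_kb_{k-1})+Q_k(d_ky_ke_k).\tag{3}$$
By Lemma 1, the four tuples on the right are $\prec(A,B)$, $(A,B')$, $(A',B)$ and $(A',B')$ respectively, where
$$A_k=Q_k(a_{k-1}^2),\quad A_k'=Q_k(d_k^2),\qquad B_k=Q_k(b_{k-1}^2),\quad B_k'=Q_k(e_k^2).$$

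The map $Q_k\mathcal E_{k-1}$ averages out all $n$ factors; this is where independence is used. So $A_k=G\otimes1$ for every $k$, where $G=(\mathrm{id}\otimes\tau_{l^n})(g)$ has $\|G\|_r\le1$. Also $Q_k$ contracts the $r$-norm, so (2) gives $\sum_k\|A_k'\|_r^r\le4^rp\le(4p)^r$. The same holds for $B$ and $B'$. Thus
$$A,B\in\mathcal P_\infty,\qquad A',B'\in4p\,\mathcal P_r.\tag{4}$$

By Lemma 2(ii), the four tuples in (3) have norms at most $1$, $2\sqrt p$, $2\sqrt p$ and $4p$ in $S_r^m(X_{uv}(E))$, for $(u,v)=(\infty,\infty)$, $(\infty,r)$, $(r,\infty)$ and $(r,r)$ respectively. Each inclusion $X_{uv}(E)\to K_r(E)$ is completely contractive. Therefore
$$\|Qz\|_{S_r^m(K_r(E))}\le(1+2\sqrt p)^2\le9p.$$
This proves (b).

**Step 3: duality.** Pair tuples by $\sum_k\tau(x_k^{\mathsf t}\xi_k)$, using the normalized trace and the pairing of $E$ with $E^*$. By (F4), $X_{uv}(E)^*=X_{u'v'}(E^*)$. Hence, completely isometrically,
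$$J_p(E)^*=K_r(E^*),\qquad L_p(\ell_1^n(E))^*=L_r(\ell_\infty^n(E^*)).$$
Since $\tau_{l^n}\big((\pi_kx)^{\mathsf t}z\big)=\tau_l(x^{\mathsf t}Q_kz)$, the maps $\Lambda$ and $Q$ are adjoint to each other. So (a) for $E$ follows from (b) for $E^*$. ∎

**Remark.** The Rosenthal inequality used in [JP] follows at once. Let $f_k\in M_m\otimes M_l$ be positive, and pair $\sum_k\pi_kf_k$ with a positive invertible $g$ such that $\|g\|_r<1$. Since $a_k^2\le2a_{k-1}^2+2d_k^2$, we have $Q_kg\le2A_k+2A_k'$. Then (4) and Hölder's inequality give
$$\Big\|\sum_k\pi_kf_k\Big\|_p\le2\Big\|\sum_k(\mathrm{id}\otimes\tau_l)f_k\Big\|_p+8p\Big(\sum_k\|f_k\|_p^p\Big)^{1/p}.$$

## 5. Proof of Theorem B

Use the pairing of Step 3 on tuples and the entrywise pairing on $S_q^l(E)$. Then $\Phi_q^*=\Psi_{q'}$ and $\Psi_q^*=\Phi_{q'}$, so it suffices to prove (b).

**The case $q=r$.** For $1\le s\le\infty$ we have $L_s(\ell_s^n(E))=\ell_s^n(L_s(\tau_{l^n};E))$, and $\pi_k$ is a complete isometry between the normalized $E$-valued $L_s$ spaces [P1, Chapters 1–2]. Hence $\Phi_s:S_s^l(E)\to L_s(\ell_s^n(E))$ is a complete isometry. By duality $\Psi_s$ is a complete contraction. Take $s=r$. This also settles $r=\infty$, so from now on $r<\infty$.

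**The case $q=\infty$.** Lemma 2(ii), with $n=1$ and $u=v=\infty$, describes the norm of $S_r^m(M_l(E))$. If $x\prec(G\otimes1,H\otimes1)$, then $\pi_kx\prec(G\otimes1,H\otimes1)$ for all $k$. So $\Phi_\infty$ is completely contractive.

For $\Psi_\infty$ we use the Pimsner–Popa inequality [PP]: for positive $D\in M_m\otimes M_l$,
$$D\le l^2\,(\mathrm{id}\otimes\tau_l)(D)\otimes1.\tag{5}$$
To see this, let $U,V\in M_l$ be the clock and shift matrices. Then $(\mathrm{id}\otimes\tau_l)(D)\otimes1$ is the average of the $l^2$ conjugates of $D$ by $1\otimes U^iV^j$, $0\le i,j<l$. These conjugates are positive, and one of them is $D$.

Write $\bar A=\frac1n\sum_kA_k$ for the average of a tuple. If $A\in\mathcal P_r$, then $\|\bar A\|_r^r\le1/n$ by convexity. Apply (5) to $D=\bar A^{\,r}$ and use Löwner–Heinz. This gives
$$\bar A\le G\otimes1,\qquad\text{where }G=\big(l^2(\mathrm{id}\otimes\tau_l)(\bar A^{\,r})\big)^{1/r}\text{ and }\|G\|_r\le(l^2/n)^{1/r}.\tag{6}$$

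Now let $\|z\|<1$ and average (3) over $k$. Averaging the diagonal blocks is completely positive, so $x\prec(A,B)$ implies $\bar x\prec(\bar A,\bar B)$. Put $\varepsilon=2\sqrt p\,(l^2/n)^{1/(2r)}$. By (4) and (6), $\Psi_\infty z$ is a sum of four terms whose norms in $S_r^m(M_l(E))$ are at most $1$, $\varepsilon$, $\varepsilon$ and $\varepsilon^2$. Hence $\|\Psi_\infty\|_{cb}\le(1+\varepsilon)^2=\gamma$.

**The case $r<q<\infty$.** The spaces $S_q^l(E)$ and $L_r(\ell_q^n(E))$ are the complex interpolation spaces, with parameter $r/q$, between the cases $q=\infty$ and $q=r$ [P1, Chapters 1–2]. At these endpoints the map $x\mapsto(\pi_kx)_k$ has cb norms at most $1$ and $(n/l)^{1/r}$. The map $z\mapsto\frac1n\sum_kQ_kz_k$ has cb norms at most $\gamma$ and $(l/n)^{1/r}$. Interpolation gives (b). ∎

## 6. The application to K-convexity

The new step in Theorem 1 of [JP] also has a short proof.

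**Corollary C.** *Let $1<p<\infty$ and let $X$ be an operator space. Suppose that for each $n$ there is a linear map $T_n:\ell_1^n\to S_p(X)$ with $c^{-1}\|\xi\|_1\le\|T_n\xi\|\le\|\xi\|_1$. Then for each $l$ there is an embedding $W:S_1^l\to S_p(X)$ with $\|W\|_{cb}\|W^{-1}\|\le9pc$.*

*Proof.* Take $n=l^2$ and $W=(\mathrm{id}\otimes T_n)\Phi_1$. It takes values in $L_p(\tau_{l^n};S_p(X))$, which is completely isometric to $S_p(X)$. Since $\ell_1^n$ carries its maximal operator space structure, $\|T_n\|_{cb}\le1$. So $\|W\|_{cb}\le9p$ by Theorem B.

Given $x\in S_1^l$, choose a unitary $w$ with $\operatorname{tr}(wx)=\|x\|_{S_1^l}$. In an orthonormal eigenbasis of $w$ we have $\sum_i|x_{ii}|\ge\|x\|_{S_1^l}$. Project $Wx$ onto the diagonal in the corresponding product basis. This projection is a contraction onto the ordinary $S_p(X)$-valued $L_p$ space over the uniform probability on $\{1,\dots,l\}^n$ [P1, Corollary 1.3]. Averaging over the indices $i_1,\dots,i_n$, we obtain
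$$\|Wx\|\ge\frac ln\,\mathbb E\,\big\|T_n\big((x_{i_ki_k})_k\big)\big\|\ge\frac l{cn}\sum_{k=1}^n\mathbb E|x_{i_ki_k}|\ge\frac1c\|x\|_{S_1^l}.\qquad∎$$

For a finite-dimensional C\*-algebra $\mathcal A$, the space $L_1(\mathcal A)$ lies between the diagonal $\ell_1^l$ and $S_1^l$, where $l$ is the sum of the block sizes. Along a sequence of pairwise non-isomorphic algebras $\mathcal A_j$, this $l$ tends to infinity. So $S_p(X)$ contains the spaces $\ell_1^n$ uniformly if and only if it contains the spaces $L_1(\mathcal A_j)$ uniformly, and then it contains them semi-completely uniformly. The remaining equivalence in Theorem 1 of [JP] is Pisier's characterization of K-convexity [P3]. The type and cotype results in Section 6 of [JP] are further applications of Theorem B, and we do not repeat them.

## References

- **[JOWZ]** Y. Jiao, A. Osękowski, L. Wu and Y. Zuo, *Best constants in noncommutative Burkholder inequalities*, arXiv:2609.30600 (2026).
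- **[JP]** M. Junge and J. Parcet, *The norm of sums of independent noncommutative random variables in $L_p(\ell_1)$*, J. Funct. Anal. 221 (2005), 366–406. Numbering follows arXiv:math/0403103.
- **[JP2]** M. Junge and J. Parcet, *Mixed-norm inequalities and operator space $L_p$ embedding theory*, Mem. Amer. Math. Soc. 203 (2010).
- **[JP3]** M. Junge and J. Parcet, *A transference method in quantum probability*, Adv. Math. 225 (2010); arXiv:0802.1593.
- **[JPa]** M. Junge and C. Palazuelos, *CB-norm estimates for maps between noncommutative $L_p$-spaces and quantum channel theory*, arXiv:1407.7684.
- **[JX1]** M. Junge and Q. Xu, *Noncommutative Burkholder/Rosenthal inequalities*, Ann. Probab. 31 (2003), 948–995.
- **[JX2]** M. Junge and Q. Xu, *Noncommutative Burkholder/Rosenthal inequalities II: applications*, Israel J. Math. 167 (2008); arXiv:0705.1952.
- **[JZ]** M. Junge and Q. Zeng, *Noncommutative Bennett and Rosenthal inequalities*, Ann. Probab. 41 (2013), 4287–4316.
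- **[Mc]** C. A. McCarthy, *$c_p$*, Israel J. Math. 5 (1967), 249–271.
- **[PP]** M. Pimsner and S. Popa, *Entropy and index for subfactors*, Ann. Sci. École Norm. Sup. 19 (1986), 57–106.
- **[P1]** G. Pisier, *Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps*, Astérisque 247 (1998).
- **[P2]** G. Pisier, *Introduction to Operator Space Theory*, Cambridge University Press, 2003.
- **[P3]** G. Pisier, *Holomorphic semi-groups and the geometry of Banach spaces*, Ann. of Math. 115 (1982), 375–392.
- **[RWX]** N. Randrianantoanina, L. Wu and Q. Xu, *Noncommutative Davis type decompositions and applications*, arXiv:1712.01374.
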